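\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\tya}[1]{{}^{\mathfrak a}\!#1}
\newcommand{\tyb}[1]{{}^{\mathfrak b}\!#1}
\newcommand{\tyd}[1]{{}^{\mathfrak d}\!#1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\im}{im}

\begin{document}
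\title{Spin nilHecke algebras over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spin nilHecke algebra of type $D_n$ over $\Z$. It is the algebra of $n!\times n!$ matrices over an explicit Clifford algebra on $2n-2$ generators, whose coefficients are the spin symmetric polynomials. Inverting $2$ gives the matrix algebra identification conjectured by Johnson and Wang, and that identification fails over every commutative ring in which $2$ is not a unit. The same description holds for the usual type D nilHecke algebra, so the two are isomorphic as graded rings. We also show that an irreducible finite Coxeter group has a spin nilHecke algebra acting faithfully on a complex skew-polynomial algebra if and only if it is classical or dihedral.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

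\subsection{Background}

The nilHecke algebra of a Weyl group is generated by polynomials and Demazure operators \cite{De73, KK86}. In its spin, or odd, version the variables anticommute. The spin nilHecke algebra $\tya{\NH}^-_n$ of type A is the nil version of Wang's spin Hecke algebra \cite{Wa09}, and it is a basic object in odd categorification \cite{EKL14, KKT16, BK22}. Building on \cite{KW08}, Johnson and Wang \cite{JW} introduced the algebras $\tyb{\NH}^-_n$ and $\tyd{\NH}^-_n$ of types B and D. All three act on the skew-polynomial ring $\Pol_n^-$. The joint kernels of their odd Demazure operators are the rings of spin symmetric polynomials $\tya{\Lambda}^-_n$, $\tyb{\Lambda}^-_n$ and $\tyd{\Lambda}^-_n$.

\subsection{The known matrix algebra results}

In types A and B, the spin nilHecke algebra is, over $\Z$, a full matrix algebra over the spin symmetric polynomials; see \cite{EKL14} and \cite[Theorem~5.5]{JW}. In type D this was proved over $\Q$ in \cite[Theorem~5.10]{JW}. Johnson and Wang conjectured that it holds over $\Z[\frac12]$, and checked the case $n=2$ \cite[Conjecture~5.11]{JW}. We know of no later progress on the conjecture.

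For the usual nilHecke algebras, the matrix algebra identification holds once the torsion index is inverted. This goes back to Demazure \cite{De73}; see also \cite{HS08}, \cite[Lemma~7.1.5]{Gi17} and \cite[Appendix~A]{JW}. These results do not describe the algebra at a torsion prime.

\subsection{The goal}

Our goal is to remove every hypothesis on the base ring in type D, and to find all Coxeter types in which a theorem of this kind can hold.

Let $\varepsilon_k$ be the $k$th elementary symmetric polynomial in $x_1^2,\dots,x_n^2$, and let $z=x_1\cdots x_n$. Then $\tyd{\Lambda}^-_n$ is the commutative polynomial ring $\Z[\varepsilon_1,\dots,\varepsilon_{n-1},z]$. Let $\Cl_n$ be the Clifford algebra over this ring with generators $\xi_k,\eta_k$ $(1\le k\le n-1)$, in which generators with different indices anticommute and
\begin{equation}\label{eq:Cl}
\xi_k^2=\varepsilon_k,\qquad \eta_k^2=0,\qquad \xi_k\eta_k+\eta_k\xi_k=2 .
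\end{equation}
We shall prove that, over $\Z$ and for all $n\ge2$,
\begin{equation}\label{eq:main}
\tyd{\NH}^-_n\;\cong\;\Mat_{n!}(\Cl_n).
\end{equation}

\subsection{The main results}

Here are the results in the order in which they are proved.

\begin{enumerate}
\item
The conjecture of Johnson and Wang holds (Theorem~\ref{thm:half}). This step is short. It combines their evaluation of one Schubert polynomial with Demazure's triangularity argument. The main work concerns the prime $2$.

\item
We introduce operators $\psi_0,\dots,\psi_{n-1}$ on $\tya{\Lambda}^-_n$ which control the type D algebra, and we prove quadratic straightening relations for them (Propositions~\ref{prop:rel} and~\ref{prop:span}).

\item
We prove \eqref{eq:main} and identify the polynomial representation (Theorem~\ref{thm:main}). The proof also covers the usual type D nilHecke algebra on $\Z[x_1,\dots,x_n]$. Hence the spin and the usual algebras are isomorphic as graded rings (Corollary~\ref{cor:same}).

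\item
We compute the cokernel of $\tyd{\NH}^-_n\to\End_{\tyd{\Lambda}^-_n}(\Pol^-_n)$; its exponent is exactly $2^{n-1}$. After base change to a commutative ring, this map is an isomorphism if and only if $2$ is a unit. Otherwise the matrix size $n!$ in \eqref{eq:main} is the largest possible. See Corollary~\ref{cor:base}.

\item
Over $\C$, we construct spin nilHecke algebras of all dihedral types, including $G_2$, and show that they are matrix algebras. In types $E_6,E_7,E_8,F_4,H_3,H_4$ no such algebra acts faithfully on a skew-polynomial algebra, whatever the $2$-cocycle and the number of variables. See Theorems~\ref{thm:dihedral} and~\ref{thm:none}. Within this framework, this answers the question on exceptional types in \cite[\S1.5]{JW}.
\end{enumerate}

Table~\ref{table} places these results next to the earlier ones.

\begin{table}[ht]
\caption{Spin nilHecke algebras as matrix algebras}\label{table}
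\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Type & Base ring & Structure & Reference\\ \hline
$A_{n-1}$ & $\Z$ & $\Mat_{n!}(\tya{\Lambda}^-_n)$ & \cite{EKL14}\\ \hline
$B_n$ & $\Z$ & $\Mat_{2^nn!}(\tyb{\Lambda}^-_n)$ & \cite{JW}\\ \hline
$D_n$ & $\Q$ & $\Mat_{2^{n-1}n!}(\Q\otimes\tyd{\Lambda}^-_n)$ & \cite{JW}\\ \hline
$D_n$ & $\Z$ & $\Mat_{n!}(\Cl_n)$ & Theorem~\ref{thm:main}\\ \hline
$I_2(m)$ & $\C$ & $\Mat_{2m}\big(\C\langle z,p\rangle/(zp-(-1)^mpz)\big)$ & Theorem~\ref{thm:dihedral}\\ \hline
\end{tabular}
\end{table}

The operators $\psi_j$ are modelled on the neutral fermions and push-forward formulas for Schur $Q$-functions \cite{Ji91, Pr91}. For a Clifford action in the setting of ordinary Grassmannians, see \cite{KV26}. Clifford algebras also enter the Morita equivalences between spin Hecke and Hecke--Clifford algebras \cite{Wa09, KW08, SS21}. There they are auxiliary tensor factors and $2$ is inverted, so their role is different from that of $\Cl_n$.

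\subsection{Future works}

Our proof constructs the generators $\xi_k,\eta_k$ recursively, and closed formulas would be desirable. Theorem~\ref{thm:none} leaves room for exceptional spin Hecke algebras built on other noncommutative rings, or with an unfaithful polynomial representation. We do not study these here.

\section{Polynomial representations and Schubert bases}

In this section we fix notation, prove the conjecture of Johnson and Wang, and determine the center of the type D algebra.

\subsection{The algebras}

Fix $n\ge2$ and a sign $\kappa=\pm1$, and put $r=n-1$. The spin case is $\kappa=-1$. Let
\[
P=\Z\langle x_1,\dots,x_n\rangle/(x_ix_j-\kappa x_jx_i,\ i\ne j),\qquad \deg x_i=1 .
\]
Our degrees are half of those in \cite{JW}, and parity is degree modulo $2$.

A \emph{twisted derivation} with respect to an automorphism $\sigma$ is a linear map $\partial$ with $\partial(fg)=\partial(f)g+\sigma(f)\partial(g)$. Its kernel is a subring, over which $\partial$ is right linear. For $1\le i\le r$, let $s_i$ be the automorphism of $P$ which interchanges $x_i,x_{i+1}$ and then multiplies all variables by $\kappa$. Let $\partial_i$ be the $s_i$-twisted derivation with
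\[
\partial_i(x_i)=1,\qquad \partial_i(x_{i+1})=-\kappa,\qquad \partial_i(x_j)=0\quad(j\ne i,i+1).
\]
Let $t_i$ be the automorphism which negates $x_i$ and fixes the other variables. Put
\[
t=t_n,\qquad s_n=ts_{n-1}t,\qquad \partial_n=t\partial_{n-1}t .
\]
Note that $t$ commutes with $\partial_1,\dots,\partial_{n-2}$. We have
\begin{equation}\label{eq:rels}
\begin{gathered}
\partial_ix_j=\partial_i(x_j)+s_i(x_j)\partial_i,\qquad \partial_i^2=0,\qquad \partial_{n-1}\partial_n=\partial_n\partial_{n-1},\\
\partial_i\partial_j\partial_i=\partial_j\partial_i\partial_j\quad\text{if $i,j$ are adjacent in the diagram $D_n$},\\
\partial_i\partial_j=\kappa\,\partial_j\partial_i\quad\text{for the remaining pairs $i\neq j$}.
\end{gathered}
\end{equation}
This is classical for $\kappa=1$, and is \cite[Theorem~2.10]{JW} for $\kappa=-1$. Let $D$ be the graded ring generated by $P$ and symbols $\partial_1,\dots,\partial_n$ subject to \eqref{eq:rels}. Thus $D=\tyd{\NH}^-_n$ if $\kappa=-1$, and $D$ is the usual nilHecke algebra $\tyd{\NH}_n$ if $\kappa=1$. We shall use the subrings
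\[
M'=\bigcap_{i\le n-2}\ker\partial_i\ \supset\ M=\bigcap_{i\le n-1}\ker\partial_i\ \supset\ \Lambda=\bigcap_{i\le n}\ker\partial_i=M\cap t(M)
\]
of $P$. In the spin case $M=\tya{\Lambda}^-_n$ and $\Lambda=\tyd{\Lambda}^-_n$. The ring $M'$ contains $x_n$ and is stable under $t$. The notations $\End_M$, $\Hom_M$ and $\End_\Lambda$ refer to right modules.

\subsection{Schubert bases}

The following is Demazure's argument \cite{De73}, which does not need commutativity.

\begin{lem}\label{lem:Dem}
Let $(W,S)$ be a finite Coxeter system with longest element $w_0$, and let $R$ be an algebra over a commutative ring $\Bbbk$. Let $\partial_s$ $(s\in S)$ be twisted derivations of $R$ which square to zero and satisfy the braid relations up to units of $\Bbbk$. Define $\partial_w$ by a choice of reduced word, and put $K=\bigcap_s\ker\partial_s$. Suppose that $\partial_{w_0}(f)\in\Bbbk^\times$ for some $f\in R$.

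Then the elements $\mathfrak s_w=\partial_{w^{-1}w_0}(f)$ form a basis of the right $K$-module $R$, and the operators $\partial_w$ form a basis of the left $R$-module $\End_K(R)$.
\end{lem}

\begin{proof}
The product $\partial_u\partial_v$ is a unit multiple of $\partial_{uv}$ if the lengths add, and is zero otherwise. Hence $\partial_w\mathfrak s_w\in\Bbbk^\times$, and $\partial_u\mathfrak s_w=0$ if $\ell(u)\ge\ell(w)$ and $u\ne w$. So the matrix $(\partial_u\mathfrak s_w)$ is triangular and invertible over $R$. In particular the $\mathfrak s_w$ are independent over $K$.

Given $0\neq g\in R$, choose $u$ of maximal length with $\partial_ug\ne0$. Then $\partial_ug\in K$. Subtracting a unit multiple of $\mathfrak s_u\,\partial_u(g)$ from $g$ makes $\partial_ug$ zero, and does not change $\partial_vg$ for any other $v$ with $\ell(v)\ge\ell(u)$. By induction the $\mathfrak s_w$ span $R$. Finally, since the matrix above is invertible, there is exactly one operator $\sum_u p_u\partial_u$ with prescribed values on the $\mathfrak s_w$.
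\end{proof}

For the symmetric group, $\partial_{w_0}(x_1^{n-1}x_2^{n-2}\cdots x_{n-1})=\pm1$; see \cite[Lemma~2.10]{EKL14} for $\kappa=-1$. Lemma~\ref{lem:Dem} therefore recovers the type A results. The right $M$-module $P$ has a homogeneous basis $b_1=1,b_2,\dots,b_{n!}$, and the ring of operators generated by $P$ and $\partial_1,\dots,\partial_r$ is
\[
A=\End_M(P).
\]
Also, $M$ has Hilbert series $\prod_{k=1}^n(1-q^k)^{-1}$.

A bar will denote reduction modulo $2$. On $\ov P=\F_2[x_1,\dots,x_n]$ the $\partial_i$ $(i\le r)$ become the usual divided differences. As $P/M$ is torsion-free, $\ov M$ embeds in the symmetric polynomials, and the Hilbert series show that
\begin{equation}\label{eq:Mbar}
\ov M=\F_2[x_1,\dots,x_n]^{S_n}=\F_2[\ov e_1,\dots,\ov e_n].
\end{equation}
Here $e_k\in M$ is a fixed homogeneous lift of the $k$th elementary symmetric polynomial.

Put $\Delta=\partial_1\partial_2\cdots\partial_{n-1}$.

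\begin{lem}\label{lem:M'}
\quad
\begin{enumerate}
\item We have $\Delta(M')\subset M$, $\Delta(x_n^r)=\pm1$, and $\Delta(x_n^m)=0$ for $m<r$.
\item The maps $\mu_m(F)=\Delta(x_n^mF)$, for $0\le m\le r$, form a basis of the left $M$-module $\Hom_M(M',M)$.
\item An element $F\in M'$ lies in $M$ if and only if $\mu_m(F)=0$ for all $m<r$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Delta_m=\partial_{n-m}\cdots\partial_{n-1}$, so that $\Delta_0=1$ and $\Delta_r=\Delta$. We have $\Delta_m(x_n^j)=0$ for $j<m$ by degree. The formula $\partial_{n-1}(x_n^m)=\sum_{j=0}^{m-1}\pm x_{n-1}^jx_n^{m-1-j}$ gives $\Delta_m(x_n^m)=\pm1$ by induction.

For $1\le i\le r$, the product $\partial_i\Delta_m$ equals $\pm\Delta_m\partial_{i-1}$ if $i>n-m$, zero if $i=n-m$, $\Delta_{m+1}$ if $i=n-m-1$, and $\pm\Delta_m\partial_i$ if $i<n-m-1$. So if $F\in M'$ and $m\le r$ is maximal with $\Delta_mF\ne0$, then $\Delta_mF\in M$. This proves (1). Subtracting $\pm x_n^m\Delta_m(F)$ from $F$ lowers $m$, so $1,x_n,\dots,x_n^r$ span the right $M$-module $M'$. By (1), the matrix $\big(\mu_m(x_n^{r-j})\big)_{m,j}$ is triangular with diagonal entries $\pm1$. Hence these powers form a basis, and (2) and (3) follow.
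\end{proof}

\subsection{The type D case away from 2}

Until Section~\ref{sec:other}, $w_0$ is the longest element of the Weyl group $D_n$. Put $x^\rho=x_1^{2n-2}x_2^{2n-4}\cdots x_{n-1}^2$. For $\kappa=-1$ the next lemma is \cite[Proposition~4.7]{JW}. We give a short proof which covers both signs.

\begin{lem}\label{lem:top}
We have $\partial_{w_0}(x^\rho)=\pm2^{r}$.
\end{lem}

\begin{proof}
We have $\partial_{w_0}=\pm\Delta\partial_n\partial_{n-2}\cdots\partial_1\partial_{w_0'}$, where $w_0'$ is the longest element of the group $D_{n-1}$ on $x_2,\dots,x_n$ (which is trivial if $n=2$). Since $\partial_{w_0'}$ commutes with $x_1^2$, by induction it suffices to show that
\[
\Delta\partial_n\partial_{n-2}\cdots\partial_1(x_1^{2r})=\Delta t\,\partial_{n-1}\cdots\partial_1(x_1^{2r})
\]
equals $\pm2$. Put $\tilde x_m=\kappa^{m-1}x_m$, $h_k^{(1)}=x_1^k$ and $h_k^{(m)}=\sum_{j=0}^k\tilde x_m^jh^{(m-1)}_{k-j}$. From $\partial_m(\tilde x_m^j)=\kappa^{m-1}\sum_{a+b=j-1}\tilde x_{m+1}^a\tilde x_m^b$ we get $\partial_m(h^{(m)}_{k+1})=\pm h_k^{(m+1)}$ for $m\le r$. Hence
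\[
h_k:=h_k^{(n)}=\pm\partial_{r}\cdots\partial_1(x_1^{k+r}).
\]
This lies in $M$, because $\partial_r^2=0$ and $\partial_i\partial_r\cdots\partial_1=\pm\partial_r\cdots\partial_1\partial_{i+1}$ for $i<r$. Using $h_k^{(n-1)}=h_k-\tilde x_nh_{k-1}$, we find
\[
t(h_r)=\sum_{j=0}^r(-\tilde x_n)^jh^{(n-1)}_{r-j}=h_r+2\sum_{j=1}^r(-\tilde x_n)^jh_{r-j}.
\]
Lemma~\ref{lem:M'}(1) now gives $\Delta t(h_r)=\pm2$.
\end{proof}

\begin{thm}\label{thm:half}
The ring $D$ acts faithfully on $P$. The Schubert polynomials $\partial_{w^{-1}w_0}(x^\rho)$, for $w\in D_n$, form a homogeneous basis of $P[\frac12]$ over $\Lambda[\frac12]$, and we have isomorphisms of graded algebras
\[
D[\tfrac12]\xrightarrow{\ \cong\ }\End_{\Lambda[\frac12]}\big(P[\tfrac12]\big)\cong\Mat_{2^{n-1}n!}\big(\Lambda[\tfrac12]\big).
\]
In particular, \cite[Conjecture~5.11]{JW} holds.
\end{thm}

\begin{proof}
By \eqref{eq:rels}, $D=\sum_wP\partial_w$. By Lemma~\ref{lem:top}, we may apply Lemma~\ref{lem:Dem} with $\Bbbk=\Z[\frac12]$ and $f=x^\rho$. All assertions follow.
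\end{proof}

Here and below, matrix algebras are graded using the degrees of the basis vectors. From now on we regard $D$ as a ring of operators on $P$.

\subsection{The center}

For $\kappa=-1$, the first assertion below is \cite[Proposition~3.10]{JW}.

\begin{prop}\label{prop:center}
The ring $\Lambda$ is the polynomial ring $\Z[\varepsilon_1,\dots,\varepsilon_r,z]$. The right multiplications by elements of $\Lambda$ lie in $D$, and they form the center of $D$.
\end{prop}

\begin{proof}
For $i\le r$, the ring $\ker\partial_i$ contains $x_i^2+x_{i+1}^2$, $x_ix_{i+1}$ and the other variables. So the $\varepsilon_k$ and $z$ lie in $M\cap t(M)=\Lambda$. They commute, as each $\varepsilon_k$ is central in $P$. The monomials in $\varepsilon_1,\dots,\varepsilon_r,z$ have distinct lexicographic leading terms with coefficients $\pm1$, so they form a basis of a subgroup of $P$ with torsion-free quotient. By Theorem~\ref{thm:half} and the formula for the Poincar\'e polynomial of $D_n$, this subgroup has the same Hilbert series as $\Lambda$. Hence it equals $\Lambda$.

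If $\kappa=1$ or $n$ is odd, then $\Lambda$ is central in $P$, and its right multiplications lie in $D$. Let $\kappa=-1$ and $n$ be even. Right multiplication by $z$ is then the operator $zt_1\cdots t_n$, so it suffices to show that $t_it_{i+1}\in D$ for all $i\le r$. With $\partial_i'=t_{i+1}\partial_it_{i+1}$ we have
\begin{equation}\label{eq:tt}
t_it_{i+1}=1-(x_i+x_{i+1})\partial_i-(x_i-x_{i+1})\partial'_i+(x_i^2-x_{i+1}^2)\partial_i\partial'_i .
\end{equation}
Indeed, both sides are right linear over the ring generated by $x_i^2+x_{i+1}^2$, $x_ix_{i+1}$ and the other variables. Over this ring $P$ is spanned by $1,x_i,x_{i+1},x_i^2$. The two sides agree on these four elements, since $\partial_i(x_i^2)=x_i-x_{i+1}$ and $\partial'_i(x_i^2)=x_i+x_{i+1}$. If $t_{i+1}$ normalizes $D$, then \eqref{eq:tt} gives $t_it_{i+1}\in D$, and so $t_i$ normalizes $D$. As $t_n$ normalizes $D$, descending induction applies.

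Finally, by Theorem~\ref{thm:half}, a central element of $D$ is right multiplication by an element of $\Lambda[\frac12]$. Applying it to $1$ shows that this element lies in $\Lambda$.
\end{proof}

\begin{rem}
Thus the center of $\tyd{\NH}^-_n$ is strictly larger than $\Z[x_1^2,\dots,x_n^2]^{S_n}$. This corrects the type D part of \cite[Corollary~3.12]{JW}.
\end{rem}

We regard $D$ as a $\Lambda$-algebra by means of Proposition~\ref{prop:center}.

\section{Fermionic operators on symmetric polynomials}

In this section we write $D$ as a matrix algebra over a ring $C$ of operators on $M$. We show that $C/2C$ is commutative, and we construct a flag of submodules between $M$ and $\Lambda$.

\subsection{The rings of matrix entries}

Put $\wt D=D+Dt$. This is the ring generated by $A$ and $t$. Using $P=\bigoplus_i b_iM$, write operators on $P$ as matrices with entries in $\End_\Z(M)$. Since $A$ contains the matrix units, there are graded rings $L\subset C\subset\wt C\subset\End_\Z(M)$ with
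\begin{equation}\label{eq:corner}
A=\Mat_{n!}(L),\qquad D=\Mat_{n!}(C),\qquad \wt D=\Mat_{n!}(\wt C).
\end{equation}
The ring $L$ consists of the left multiplications $L_g$ for $g\in M$, and $\Lambda\subset C\subset\End_\Lambda(M)$. Elements of $D$ commute with right multiplication by $z$, while elements of $Dt$ anticommute with it. Hence
\begin{equation}\label{eq:sat}
C=\wt C\cap\End_\Lambda(M),\qquad C\cap2\wt C=2C .
\end{equation}

For $0\le j\le r$, define an operator of degree $-j$ on $M$ by
\[
\psi_j(f)=\Delta\big(x_n^{r-j}\,t(f)\big).
\]
It is the $(1,1)$ entry of $\Delta x_n^{r-j}t\in\wt D$, so $\psi_j\in\wt C$. Note that
\begin{equation}\label{eq:semi}
\psi_j(fg)=\psi_j(f)\,t(g)\qquad(f\in M,\ g\in\Lambda).
\end{equation}

\subsection{Straightening relations}

\begin{prop}\label{prop:rel}
We have $\psi_0^2=1$, and $\psi_j^2=0$ for $j\ge1$. For $r\ge i>j\ge0$ we have
\begin{equation}\label{eq:str}
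\psi_i\psi_j=\pm\psi_j\psi_i+\sum_{\substack{j<j'<i'<i\\ i'+j'=i+j}}\gamma_{ij}^{j'}\,\psi_{j'}\psi_{i'},\qquad\text{with }\gamma_{ij}^{j'}\in2\Z .
\end{equation}
\end{prop}

\begin{proof}
Write $\phi_a=\psi_{r-a}$, and put $\Theta=(\partial_2\cdots\partial_{n-1})(\partial_1\cdots\partial_{n-2})$. We have $t\Delta=\partial_1\cdots\partial_{n-2}\partial_nt$. Since $\Delta\partial_i=\pm\partial_{i+1}\Delta$ for $i\le n-2$, we also have $\Delta\partial_1\cdots\partial_{n-2}=\pm\Theta\partial_{n-1}$. Therefore
\[
\phi_a\phi_b(f)=\pm\,\Theta\partial_{n-1}\big(x_n^a\,\partial_n(x_n^bf)\big)\qquad(f\in M).
\]
Now $\partial_n(x_n^bf)=\partial_n(x_n^b)f\pm x_{n-1}^b\partial_n(f)$, and $\partial_{n-1}\partial_n(f)=\partial_n\partial_{n-1}(f)=0$. Hence
\begin{equation}\label{eq:two}
\phi_a\phi_b(f)=\phi_a\phi_b(1)\,f\pm\Theta\big(k_{ab}\,\partial_n(f)\big),\qquad k_{ab}=\partial_{n-1}(x_n^ax_{n-1}^b),
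\end{equation}
with a sign independent of $f$. We have $\phi_a\phi_b(1)=0$ for $a+b<2r$ by degree, and $\phi_r^2(1)=1$. As $k_{aa}=0$, the formulas for the squares follow.

For $c>d$ we have
\[
k_{cd}=\pm\partial_{n-1}(x_n^{c-d})(x_{n-1}x_n)^d,\qquad k_{dc}=\pm\partial_{n-1}(x_{n-1}^{c-d})(x_{n-1}x_n)^d .
\]
In both, the term of highest degree in $x_n$ is $\pm x_n^{c-1}x_{n-1}^d$. Moreover $k_{cd}\equiv k_{dc}$ modulo $2$. Fix $l\geq 1$, and consider the kernel of $\partial_{n-1}$ on polynomials of degree $l-1$ in $x_{n-1},x_n$. By the Hilbert series of $M$ in two variables, it has rank $\lfloor(l+1)/2\rfloor$. This is the number of pairs $c>d\ge0$ with $c+d=l$. In view of their leading terms, the corresponding $k_{cd}$ form a $\Z$-basis of this kernel and are independent modulo $2$.

Let $a<b\le r$, and expand $k_{ab}$ in this basis, with $l=a+b$. Comparing leading terms and then reducing modulo $2$, we obtain
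\[
k_{ab}\in\pm k_{ba}+\sum_{a<d<c<b,\ c+d=a+b}2\Z\,k_{cd}.
\]
Substitution in \eqref{eq:two} gives \eqref{eq:str}, with $i=r-a$ and $j=r-b$.
\end{proof}

Define the \emph{weight} of a word in the $\psi_j$ to be the sum of the squares of its indices. The terms of the sum in \eqref{eq:str} have smaller weight than $\psi_i\psi_j$. By induction on length, weight and number of inversions, every word is a $\Z$-linear combination of the increasing words
\[
\psi_J=\psi_{j_1}\cdots\psi_{j_l},\qquad J=\{j_1<\dots<j_l\}\subset\{0,\dots,r\}.
\]

\begin{prop}\label{prop:span}
\quad
\begin{enumerate}
\item We have $\wt C=\sum_JL\psi_J$.
\item The ring $C/2C$ is commutative, and $a^2\in\Lambda+2C$ for all $a\in C$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $U$ be the set of operators $\mu\circ t$ on $M$, for $\mu\in\Hom_M(M',M)$. By Lemma~\ref{lem:M'}(2), $U=\sum_jL\psi_j$. For $g\in M$, the map $F\mapsto\mu(t(g)F)$ again lies in $\Hom_M(M',M)$, so $UL\subset U$.

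Let $\lambda_i\colon P\to M$ be the coordinate map of $b_i$. The $(i,j)$ entry of $t$ is $f\mapsto\lambda_i(t(b_j)t(f))$, which lies in $U$. Since $A$ and $t$ generate $\wt D$, the ring $\wt C$ is generated by $L$ and $U$. As $UL\subset U$, it is spanned as a left $L$-module by words in the $\psi_j$.

(2) By \eqref{eq:str}, the $\psi_j$ commute with each other modulo $2\wt C$. By \eqref{eq:Mbar}, so do the $L_g$. Next, $L_g\psi_j-\psi_jL_g=\mu\circ t$, where
\[
\mu(F)=g\,\Delta(x_n^{r-j}F)-\Delta(x_n^{r-j}t(g)F).
\]
The map $\mu$ vanishes modulo $2$, so $\mu/2\in\Hom_M(M',M)$ and $\mu\circ t\in2U$. Thus $\wt C/2\wt C$ is commutative, and squaring is a ring endomorphism of it.

We have $\psi_j^2\in\{0,1\}$. By \eqref{eq:Mbar}, $g^2\in\Z[\varepsilon_1,\dots,\varepsilon_n]+2M$ for $g\in M$. The $\varepsilon_k$ are central in $P$, so $L_g^2\in\Lambda+2L$. Hence all squares in $\wt C$ lie in $\Lambda+2\wt C$. Now apply \eqref{eq:sat}.
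\end{proof}

\subsection{A flag of submodules}

\begin{lem}\label{lem:mod2}
For $1\le k\le r$, the operator $\delta_k=\frac12\psi_k$ preserves $M$ and reduces modulo $2$ to $\partial/\partial\ov e_k$. The operator $\psi_0$ reduces to the identity.
\end{lem}

\begin{proof}
The last assertion holds because $t\equiv1$ modulo $2$ and $\Delta(x_n^r)=\pm1$. For $k\ge1$ and $f\in M$ we have $\Delta(x_n^{r-k}f)=0$, so
\[
\delta_k(f)=\Delta\Big(x_n^{r-k}\,\frac{t(f)-f}2\Big)\in M .
\]
The reduction of $(t(f)-f)/2$ is $x_n\,\partial\ov f/\partial x_n$. Thus $\ov\delta_k(\ov f)=\ov\Delta(x_n^{n-k}\,\partial\ov f/\partial x_n)$, and $\ov\delta_k$ is a derivation of $\ov M$. We have $\partial\ov e_l/\partial x_n=\sum_{i=0}^{l-1}x_n^i\ov e_{l-1-i}$. Also, $\ov\Delta(x_n^{r+j})$ is the complete symmetric polynomial $\ov h_j$ for $j\geq 0$, and is zero for $j<0$. Hence
\[
\ov\delta_k(\ov e_l)=\sum_{0\le j\le l-k}\ov h_j\,\ov e_{l-k-j},
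\]
which is $1$ if $l=k$ and $0$ otherwise.
\end{proof}

Put
\[
M_k=\bigcap_{1\le j\le k}\ker\psi_j\quad(0\le k\le r),\qquad d_k=\psi_0\delta_k\quad(1\le k\le r),
\]
with $M_0=M$. By \eqref{eq:semi}, each $M_k$ is a $\Lambda$-submodule and each $d_k$ is $\Lambda$-linear. By \eqref{eq:sat}, $2d_k\in C$. As $M/M_k$ is torsion-free, $\ov M_k$ embeds in $\ov M$. Lemma~\ref{lem:M'}(3) gives
\[
M_r=M\cap t(M)=\Lambda .
\]

\begin{prop}\label{prop:flag}
For $1\le k\le r$, the operator $d_k$ maps $M_{k-1}$ onto $M_k$ with kernel $M_k$. For $0\le k\le r$, the $\Lambda$-module $M_k$ is graded free of finite rank, and $\ov M_k$ is stable under multiplication by $\ov e_{k+1}$.
\end{prop}

\begin{proof}
Relation \eqref{eq:str} with $j=0$ shows that the involution $\psi_0$ preserves $M_k$. For $1\le j<k$, solving \eqref{eq:str} for $\psi_j\psi_k$ shows that this product vanishes on $M_{k-1}$. Since also $\psi_k^2=0$, we get $\delta_k(M_{k-1})\subset M_k$.

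Put $\Pi_k=\delta_1\cdots\delta_k$ and $\Pi_0=1$. We claim that
\begin{equation}\label{eq:Pi}
\delta_k\Pi_{k-1}=\pm\Pi_k .
\end{equation}
The relations among $\psi_1,\dots,\psi_r$ are homogeneous quadratic, so the $\delta_j$ satisfy them too. When we move $\delta_k$ to the right, each correction term is a word of length $k$ in $\delta_1,\dots,\delta_k$ of smaller weight than $\Pi_k$. Straightening does not raise the weight, and $\Pi_k$ is the only increasing word of length $k$ in these letters. So the correction terms vanish, which proves \eqref{eq:Pi}. By induction, $\Pi_k(M)\subset M_k$.

Next we find $v\in M$ with $\Pi_r(v)=\pm1$. Write $w_0=uw_1$, where $w_1$ is the longest element of $S_n$ and $\ell(u)=\binom n2=1+2+\dots+r$. Put $v=\partial_{w_1}(x^\rho)\in M$, and let $T\in C$ be the $(1,1)$ entry of $\partial_u$. By Lemma~\ref{lem:top}, $T(v)=\pm2^r$. Since $T$ has degree $-\binom n2$, Proposition~\ref{prop:span}(1) gives $T=(\alpha+\beta\psi_0)\psi_1\cdots\psi_r$ for some integers $\alpha,\beta$. Now $\Pi_r(v)$ is an integer, by degree, and
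\[
\pm2^r=T(v)=(\alpha\pm\beta)\,2^r\,\Pi_r(v).
\]
Hence $\Pi_r(v)=\pm1$.

We now prove $M_k=\Pi_k(M)$ by descending induction. For $k=r$, \eqref{eq:semi} gives $\Pi_r(v\Lambda)=\Lambda=M_r$. Assume the statement for some $k\ge1$, and let $f\in M_{k-1}$. Then $\delta_kf\in M_k$, so $\delta_kf=\delta_k\Pi_{k-1}g$ for some $g\in M$, by \eqref{eq:Pi}. Therefore
\[
f-\Pi_{k-1}g\in M_k=\Pi_{k-1}\delta_k(M),
\]
and $f\in\Pi_{k-1}(M)$, as required.

It follows from \eqref{eq:Pi} that $\delta_k(M_{k-1})=M_k$. Thus we have exact sequences
\[
0\longrightarrow M_k\longrightarrow M_{k-1}\xrightarrow{\ d_k\ }M_k\longrightarrow0 ,
\]
and freeness follows from $M_r=\Lambda$. Finally, by Lemma~\ref{lem:mod2}, $\ov M_k$ is the image of $\partial^k/\partial\ov e_1\cdots\partial\ov e_k$. This operator commutes with multiplication by $\ov e_{k+1}$.
\end{proof}

\section{Type D nilHecke algebras as matrix algebras}

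In this section we split off from $C$ one tensor factor of rank four for each step of the flag. We then deduce the structure of $D$ over $\Z$ and over every commutative ring.

\subsection{A splitting lemma}

For $c\in\Lambda$, consider the matrices
\[
\xi=\begin{pmatrix}0&c\\1&0\end{pmatrix},\qquad \eta=\begin{pmatrix}0&2\\0&0\end{pmatrix}.
\]
They satisfy $\xi^2=c$, $\eta^2=0$ and $\xi\eta+\eta\xi=2$. The $\Lambda$-subalgebra of $\Mat_2(\Lambda)$ which they generate is
\begin{equation}\label{eq:Q}
Q(c)=\Lambda\oplus\Lambda\xi\oplus\Lambda\,2E_{12}\oplus\Lambda\,2E_{11},
\end{equation}
where the $E_{ij}$ are the matrix units.

\begin{definition}
Let $N\neq0$ be a graded free $\Lambda$-module of finite rank, and put $E=\End_\Lambda(N)$. A graded $\Lambda$-subalgebra $B\subset E$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $2^mE\subset B$ for some $m\ge1$;
\item[(b)] $B/2B$ is commutative;
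\item[(c)] $a^2\in\Lambda+2B$ for all $a\in B$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:split}
Let $B\subset E=\End_\Lambda(N)$ be admissible. Let $d\in E$ have degree $-k$, and suppose that $2d\in B$ and that $N':=\ker d=\im d$ is graded free. Suppose that $\xi_0\in B$ and $c\in\Lambda$, of degrees $k$ and $2k$, satisfy
\[
\xi_0d+d\xi_0\equiv1,\qquad \xi_0^2\equiv c\pmod{2E}.
\]
Then the inclusion of $N'$ extends to an isomorphism $N'\oplus N'\cong N$, with the second summand shifted in degree by $k$, under which
\[
B=Q(c)\otimes_\Lambda B'
\]
for an admissible subalgebra $B'\subset\End_\Lambda(N')$.
\end{lem}

\begin{proof}
By (b), $B$ is closed under the operation $a\circ b=\frac12(ab+ba)$. We first correct $\xi_0$ so that both congruences become equalities.

For $a\in E$ put $\theta(a)=ad+da=a\circ2d$. Then $\theta(B)\subset B$, and $\theta(a)$ commutes with $d$ because $d^2=0$. Since $d\colon N\to N'$ splits, there is $h\in E$ of degree $k$ with $\theta(h)=1$. The element $y=1-\theta(\xi_0)$ lies in $B\cap2E$ and commutes with $d$. With $m$ as in (a), put
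\[
\xi'=(1+y+\dots+y^{m-1})\xi_0+y^mh .
\]
Then $\xi'\in B$, $\xi'\equiv\xi_0$ modulo $2E$, and $\theta(\xi')=(1-y^m)+y^m=1$.

By (c), $\xi'^2\in c'+2B$ for some $c'\in\Lambda$. Then $c'-c\in\Lambda\cap2E=2\Lambda$, so $\xi'^2=c+2b$ with $b\in B$. As $\xi'^2$ commutes with $\xi'$ and $d$, so does $b$. Hence the element $\xi=\xi'-b\cdot2d\in B$, which has degree $k$, satisfies
\[
\xi d+d\xi=1,\qquad \xi^2=\xi'^2-2b\,\theta(\xi')=c .
\]
It follows that $(f_1,f_2)\mapsto f_1+\xi f_2$ is an isomorphism $N'\oplus N'\to N$. It identifies $E$ with $\Mat_2(E')$, where $E'=\End_\Lambda(N')$, and under it $d=E_{12}$ and $\xi=E_{21}+cE_{12}$.

Embed $E'$ diagonally in $\Mat_2(E')$, and put $B'=B\cap E'$. By \eqref{eq:Q}, the ring $Q(c)\otimes_\Lambda B'$ embeds in $B$. For the reverse inclusion, let $a=(a_{ij})\in B$. Then
\[
\theta(a)\cdot2d=2a_{21}E_{12},\qquad (2a_{21}E_{12})\circ\xi=a_{21},
\]
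so $a_{21}\in B'$. Applying this to $\xi a$, $a\xi$ and $\xi a\xi$ shows that all entries of $a$ lie in $B'$. Subtracting $a_{21}\xi+a_{22}$ from $a$, we may assume that its second row is zero. Then
\[
a\circ\xi=\frac12\begin{pmatrix}a_{12}&ca_{11}\\a_{11}&a_{12}\end{pmatrix}\in B .
\]
Its entries also lie in $B'$. So $a_{11},a_{12}\in2B'$, and $a\in Q(c)\otimes_\Lambda B'$.

Finally, $\Lambda\subset B'$ and $B'\cap2B=2B'$, so $B'$ inherits (a)--(c) from $B$.
\end{proof}

\subsection{The structure theorem}

We grade the Clifford algebra $\Cl_n$ of \eqref{eq:Cl} by $\deg\xi_k=k$ and $\deg\eta_k=-k$.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $\kappa=\pm1$. There is a homogeneous basis of the right $\Lambda$-module $P$ which identifies it with $\Lambda^{n!}\otimes_\Lambda(\Lambda^2)^{\otimes r}$, and under which
\begin{equation}\label{eq:tensor}
D=\Mat_{n!}(\Lambda)\otimes_\Lambda Q(\varepsilon_1)\otimes_\Lambda\dots\otimes_\Lambda Q(\varepsilon_{r}).
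\end{equation}
Consequently $D\cong\Mat_{n!}(\Cl_n)$ as graded $\Lambda$-algebras.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:flag}, $M$ and hence $P$ are graded free of finite rank over $\Lambda$. So $\End_\Lambda(P)$ is a finitely generated $\Lambda$-module, and Theorem~\ref{thm:half} gives $2^m\End_\Lambda(P)\subset D$ for some $m$. Together with Proposition~\ref{prop:span}(2), this shows that $C\subset\End_\Lambda(M)$ is admissible.

We construct, by induction on $k$, graded identifications $M\cong(\Lambda^2)^{\otimes k}\otimes_\Lambda M_k$, whose first summand is the inclusion of $M_k$, such that
\[
C=Q(\varepsilon_1)\otimes_\Lambda\dots\otimes_\Lambda Q(\varepsilon_k)\otimes_\Lambda C_k
\]
with $C_k\subset\End_\Lambda(M_k)$ admissible. For $k=0$ take $C_0=C$.

Suppose that this has been done for $k-1$, where $1\le k\le r$. Then every element of $C$ is a matrix of size $2^{k-1}$ with entries in $C_{k-1}$. Let $d$ be the restriction of $d_k$ to $M_{k-1}$. By Proposition~\ref{prop:flag}, its kernel and image are both $M_k$. The operator $2d$ is the $(1,1)$ entry of $2d_k\in C$, so $2d\in C_{k-1}$.

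Let $\xi_0\in C_{k-1}$ be the $(1,1)$ entry of $L_{e_k}$. Since $\ov M_{k-1}$ is stable under $\ov e_k$, the reduction of $\xi_0$ modulo $2$ is multiplication by $\ov e_k$. The reduction of $d$ is $\partial/\partial\ov e_k$, by Lemma~\ref{lem:mod2}. Hence $\xi_0d+d\xi_0\equiv1$ and $\xi_0^2\equiv\varepsilon_k$ modulo $2\End_\Lambda(M_{k-1})$. Lemma~\ref{lem:split} completes the inductive step.

For $k=r$ we have $M_r=\Lambda$, and so $C_r=\Lambda$. With \eqref{eq:corner}, this proves \eqref{eq:tensor}.

It remains to apply the Jordan--Wigner transformation. The element $\omega=1-\xi\eta=\operatorname{diag}(1,-1)$ of $Q(c)$ anticommutes with $\xi$ and $\eta$. Therefore
\[
\xi_k=\omega^{\otimes(k-1)}\otimes\xi\otimes1^{\otimes(r-k)},\qquad \eta_k=\omega^{\otimes(k-1)}\otimes\eta\otimes1^{\otimes(r-k)}
\]
satisfy the defining relations of $\Cl_n$. They generate $C$, because $1-\xi_k\eta_k$ is $\omega$ in the $k$th factor. Both $\Cl_n$ and $C$ are free of rank $4^r$ over $\Lambda$, so the surjection $\Cl_n\to C$ is an isomorphism.
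\end{proof}

\begin{cor}\label{cor:same}
For every $n\ge2$, the graded rings $\tyd{\NH}^-_n$ and $\tyd{\NH}_n$ are isomorphic.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:center}, the graded ring $\Cl_n$ does not depend on $\kappa$. Neither do the degrees of $b_1,\dots,b_{n!}$.
\end{proof}

\subsection{Arbitrary base rings}

For a commutative ring $\Bbbk$, a subscript $\Bbbk$ denotes base change from $\Z$.

\begin{cor}\label{cor:base}
Let $n\geq 2$, and let $\Bbbk$ be a commutative ring.
\begin{enumerate}
\item As $\Lambda$-modules,
\[
\End_\Lambda(P)/D\cong\bigoplus_{j=1}^{n-1}(\Lambda/2^j\Lambda)^{\oplus m_j},\qquad m_j=(n!)^2\,2^{n-1}\binom{n-1}{j}.
\]
\item The map $D_\Bbbk\to\End_{\Lambda_\Bbbk}(P_\Bbbk)$ is injective if and only if $2$ is not a zero divisor in $\Bbbk$. It is surjective if and only if $2$ is a unit in $\Bbbk$.
\item If $2=0$ in $\Bbbk$, then $D_\Bbbk$ is the algebra of $n!\times n!$ matrices over the commutative ring $\Bbbk[z,\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_r]/(\eta_1^2,\dots,\eta_r^2)$.
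\item If $2$ is not a unit in $\Bbbk$ and $D_\Bbbk\cong\Mat_m(R)$ for some ring $R$, then $m$ divides $n!$.
\end{enumerate}
\end{cor}

\begin{proof}
The elements $1,\xi,E_{12},E_{11}$ form a basis of $\Mat_2(\Lambda)$. By \eqref{eq:Q} and \eqref{eq:tensor}, the inclusion $D\subset\End_\Lambda(P)$ is therefore given in suitable $\Lambda$-bases by a diagonal matrix in which $2^j$ occurs $m_j$ times, for $0\le j\le r$. This proves (1) and (2). Part (3) is read off from \eqref{eq:Cl}.

In (4), the ring $\Bbbk$ has a residue field $F$ of characteristic $2$. By (3), $D_\Bbbk$ maps onto $\Mat_{n!}(F)$. The images of the diagonal matrix units of $\Mat_m(R)$ split $F^{n!}$ into $m$ subspaces of equal dimension.
\end{proof}

\section{Spin nilHecke algebras of nonclassical type}\label{sec:other}

In this section we determine the irreducible finite Coxeter groups for which a spin nilHecke algebra can act faithfully on a skew-polynomial algebra. We work over $\C$, and put $R=\C\otimes\Pol_N^-$ with $N\ge1$ arbitrary.

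\subsection{Spin realizations}

\begin{definition}
An \emph{odd Demazure operator} on $R$ is a nonzero twisted derivation $\partial$ of degree $-1$, with respect to a graded automorphism $\sigma$, such that $\partial^2=0$. A \emph{spin realization} of a finite Coxeter system $(W,S)$ is a family $(\partial_s,\sigma_s)_{s\in S}$ of such operators, in which the $\partial_s$ satisfy the braid relations up to nonzero scalars. It is \emph{faithful} if the operators $\partial_w$ $(w\in W)$ are left linearly independent over $R$.
\end{definition}

The scalars allow an arbitrary $2$-cocycle. Faithfulness means that the algebra defined by the Leibniz, quadratic and braid relations has the usual PBW basis and acts faithfully on $R$. The algebras of types A, B and D come from faithful spin realizations \cite{EKL14, JW}.

\begin{lem}\label{lem:kinds}
Let $(\partial,\sigma)$ be an odd Demazure operator, and put $a_k=\partial(x_k)\in\C$. Then one of the following holds.
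\begin{enumerate}
\item[(I)] $\sigma(x_k)=-x_k$ for all $k$.
\item[(II)] There is a pair $\{i,j\}$ such that $a_k\ne0$ exactly for $k\in\{i,j\}$. With $c=-a_i/a_j$, we have $\sigma(x_i)=cx_j$, $\sigma(x_j)=c^{-1}x_i$, and $\sigma(x_k)=-x_k$ for $k\neq i,j$.
\end{enumerate}
Two operators of kind {\rm (I)} anticommute, and so do two operators of kind {\rm (II)} with disjoint pairs.
\end{lem}

\begin{proof}
Two linear forms in $R$ anticommute only if they involve disjoint sets of variables. Hence $\sigma$ permutes the lines $\C x_k$. Put $v_k=x_k+\sigma(x_k)$. Applying $\partial$ to $x_kx_l+x_lx_k=0$ gives
\[
a_kv_l+a_lv_k=0\qquad(k\ne l).
\]
So $v_k=0$ for $k$ outside the nonempty set $I=\{k: a_k\ne0\}$. If $|I|\ge3$, these equations force all $v_k$ to vanish. If $I=\{i\}$, then $\sigma(x_i)=cx_i$ for some $c$, and $0=\partial^2(x_i^2)=(1+c)a_i^2$ gives (I). If $I=\{i,j\}$, then $\sigma$ either preserves or interchanges $\C x_i$ and $\C x_j$. The equation $a_iv_j+a_jv_i=0$ gives (I) in the first case and (II) in the second.

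The anticommutator of two operators of kind (I) is a derivation of degree $-2$, hence zero. Two operators of kind (II) with disjoint pairs become the type A operators $\partial_1,\partial_3$ after the variables are rescaled and renumbered.
\end{proof}

\subsection{The dihedral case}

Let $N=2$, $m\ge2$ and $\zeta=e^{2\pi\sqrt{-1}/m}$. Let $\tau$ be the automorphism of $R$ with $\tau(x_1)=x_1$ and $\tau(x_2)=\zeta x_2$. Let $\partial=\partial_1$ be the type A odd Demazure operator, and put $\partial'=\tau\partial\tau^{-1}$. For $m=2$ these are the operators of type $D_2$.

\begin{thm}\label{thm:dihedral}
The operators $\partial,\partial'$ form a faithful spin realization of $I_2(m)$. The ring $K=\ker\partial\cap\ker\partial'$ is generated by $z=x_1x_2$ and an element $p$ of degree $m$, subject only to the relation $zp=(-1)^mpz$. The algebra generated by $R$, $\partial$ and $\partial'$ is
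\[
\End_K(R)\cong\Mat_{2m}(K).
\]
\end{thm}

\begin{proof}
Put $x=x_1$ and $y=-x_2$. Since $z\in K$, both operators act on $R/Rz$, which has basis $1,x^k,y^k$ $(k\ge1)$. By the Leibniz rule, modulo $Rz$ we have
\begin{equation}\label{eq:dih}
\begin{aligned}
\partial(\alpha x^k+\beta y^k)&\equiv(\alpha-\beta)(x^{k-1}+y^{k-1}),\\
\partial'(\alpha x^k+\beta y^k)&\equiv(\alpha-\zeta^{-k}\beta)(x^{k-1}+\zeta^{k-1}y^{k-1}),
\end{aligned}
\end{equation}
where the last factors are to be read as $1$ if $k=1$. So the two alternating products of $\partial,\partial'$ of length $m$ send $x^m$ to the nonzero constant
\begin{equation}\label{eq:const}
\prod_{k=1}^{m-1}\big(1-\zeta^{(-1)^kk}\big)
\end{equation}
and to its complex conjugate.

Put $g_k=\partial(x^{k+1})\in\ker\partial$, so that $\tau(g_k)\in\ker\partial'$. For $0<k<m$, these two elements span the degree $k$ part of $R/Rz$, by \eqref{eq:dih}. Since $\ker\partial+\ker\partial'$ contains $1$ and is stable under right multiplication by $z$, it contains every element of degree less than $m$. In degree $m$ we have $g_m\equiv\tau(g_m)$. Hence $g_m-\tau(g_m)=(f+f')z$ with $f\in\ker\partial$ and $f'\in\ker\partial'$ of degree $m-2$. Thus
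\[
p=g_m-fz=\tau(g_m)+f'z
\]
lies in $K$, and $p\equiv x^m+y^m$.

For $k\geq 1$ we have $x^kp\equiv x^{k+m}$ and $y^kp\equiv y^{k+m}$. So the right $K$-module $R$ is generated by $x^m$ and the elements of degree less than $m$. Both alternating products of length $m$ are right $K$-linear and kill the latter elements. They are therefore nonzero multiples of each other, which is the braid relation.

Lemma~\ref{lem:Dem} now gives faithfulness and the matrix algebra identification. It also shows that $K$ has Hilbert series $(1-q^2)^{-1}(1-q^m)^{-1}$. The monomials $p^az^b$ are independent, because the powers of $p$ are independent modulo $Rz$ and $R$ is a domain. So they form a basis of $K$. Finally, $z$ anticommutes with $x$ and $y$, whence $zp=(-1)^mpz$.
\end{proof}

\begin{rem}
For even $m$, the ratio of \eqref{eq:const} to its conjugate is $-\zeta^{-m/2}=1$. So in type $G_2$, as in type $D_2$, the variables anticommute but the braid relation carries no sign.
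\end{rem}

\subsection{The remaining types}

\begin{thm}\label{thm:none}
The Coxeter groups of types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$ have no faithful spin realization, for any $N$. Hence an irreducible finite Coxeter group has a faithful spin realization if and only if it is classical or dihedral.
\end{thm}

\begin{proof}
Suppose that one of these groups has a faithful spin realization, and write $m(s,s')$ for the order of $ss'$. For $f\in R$ and a reduced word $w=s_1\cdots s_l$, the Leibniz rule gives the operator identity
\[
\partial_wf\in\sigma_{s_1}\cdots\sigma_{s_l}(f)\,\partial_w+\sum_{\ell(u)<l}R\,\partial_u .
\]
By faithfulness, the $\sigma_s$ satisfy the braid relations. They are involutions by Lemma~\ref{lem:kinds}, so they define an action of $W$ on $R$.

If $s,s'$ are adjacent nodes of the Coxeter graph, then $\partial_s\partial_{s'}\partial_s\ne0$. So $\partial_s$ and $\partial_{s'}$ are not proportional and do not anticommute. In each of our six types, every node $s$ has a neighbor $s'$ with $m(s,s')$ odd, and then $\sigma_s$ and $\sigma_{s'}$ are conjugate. If $\partial_s$ were of kind (I), then so would be $\partial_{s'}$, and they would anticommute. Thus every $\partial_s$ is of kind (II).

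Let $\pi_s\in S_N$ be the transposition of the pair of $\partial_s$. Then $s\mapsto\pi_s$ extends to a homomorphism $W\to S_N$. By Lemma~\ref{lem:kinds}, the transpositions at adjacent nodes are not disjoint. At nonadjacent nodes they commute, so they are equal or disjoint. There are two cases.

\emph{Case 1: adjacent nodes always carry different transpositions.} Then $\pi_s\pi_{s'}$ has order $3$ for all adjacent $s,s'$, which excludes $F_4$, $H_3$ and $H_4$. In type E, the pairs at the three neighbors of the branch node all meet the pair at the branch node. So they are not mutually disjoint, and two of these neighbors, say $s$ and $s'$, carry the same transposition. One of them, say $s$, has a further neighbor $s''$ away from the branch node. As $s''$ commutes with $s'$, the transposition $\pi_{s''}$ commutes with $\pi_{s'}=\pi_s$. This is a contradiction.

\emph{Case 2: $\pi_s=\pi_{s'}$ for some adjacent $s,s'$.} If $s''\neq s$ is another neighbor of $s'$, then $\pi_{s''}$ commutes with $\pi_s$ and is not disjoint from $\pi_{s'}$. So $\pi_{s''}=\pi_s$. As the Coxeter graph is a tree, this propagates, and all nodes carry the same pair $\{i,j\}$. Write $\sigma_s(x_i)=c_sx_j$. By Lemma~\ref{lem:kinds}, $c_s$ determines $\partial_s$ up to a scalar. The relations of $W$ give
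\[
(c_s/c_{s'})^{m(s,s')}=1\qquad(s,s'\in S).
\]
Each of the six types has distinct nodes $s,s',s''$ such that $m(s,s')=3$, while $m(s,s'')$ and $m(s',s'')$ are prime to $3$. Then $c_s/c_{s'}=(c_s/c_{s''})(c_{s''}/c_{s'})$ is a cube root of unity of order prime to $3$. So $c_s=c_{s'}$, and $\partial_s,\partial_{s'}$ are proportional. This is again a contradiction.

The last assertion follows from the classification of finite Coxeter groups and Theorem~\ref{thm:dihedral}.
\end{proof}

\end{document}
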